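\documentclass[12pt]{article}

\usepackage{times, amsmath, amsfonts, amssymb, amsthm}

\newcommand{\Norm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\E}{{\mathbf E}}
\renewcommand{\P}{{\mathbf P}}
\newcommand{\rC}{{\mathrm C}}
\newcommand{\rL}{{\mathrm L}}
\newcommand{\rM}{{\mathrm M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
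\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Exponential growth rates for linear stochastic functional differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}\noindent
We show that every solution of an autonomous linear It\^o equation in $\R^d$ with memory of length one and deterministic initial condition has a deterministic exponential growth rate. Neither non-degeneracy of the noise nor the existence of a flow is assumed. The rate is finite unless the solution vanishes from time $d-1$ on. A finite rate is either one of at most $d$ numbers or the real part of a characteristic root of the drift. We give necessary and sufficient conditions for all non-zero initial conditions to have the same rate, a property which Scheutzow proved for $\dd X(t)=X(t-1)\,\dd W(t)$. For every scalar equation, all non-deterministic solutions have the same finite rate. The main tools are a zero-one law and an analysis of the deterministic invariant subspaces of the equation.
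\end{abstract}

\section{Introduction}

Let $W=(W_1,\dots,W_m)$ be a standard Brownian motion and let $\mu_0,\dots,\mu_m$ be $d\times d$ matrices of finite signed Borel measures on $[-1,0]$. We consider the equation
\begin{equation}\label{sde}
\dd X(t)=L_0X_t\,\dd t+\sum_{k=1}^m L_kX_t\,\dd W_k(t),\qquad X_0=\eta,
\end{equation}
where
$$
L_kf:=\int_{[-1,0]}\mu_k(\dd s)f(s),\qquad X_t(s):=X(t+s),\ s\in[-1,0].
$$
Thus the $L_k$ are arbitrary bounded linear maps from $\rC:=\rC([-1,0],\R^d)$, with the sup-norm $\|.\|$, to $\R^d$. The initial condition is deterministic. It may belong to $\rC$ or to the larger Hilbert space $\rM_2:=\R^d\times\rL^2([-1,0],\R^d)$ with norm
$$
\Norm{f}^2:=|f(0)|^2+\int_{-1}^0|f(s)|^2\,\dd s .
$$

For the scalar equation $\dd X(t)=X(t-1)\,\dd W(t)$, Scheutzow \cite{S13} proved that $t^{-1}\log\|X_t\|$ converges almost surely to a real number which is the same for all $\eta\in\rC\setminus\{0\}$. He suggested that his method should extend to a large class of multidimensional equations. We will treat all equations \eqref{sde} and characterize those for which his conclusion holds. The proof in \cite{S13} rests on uniqueness of the invariant measure of $X_t/\Norm{X_t}$. This fails in our generality, so we take a different route.

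To state the result we need some deterministic objects. Let $x$ solve $\dot x(t)=L_0x_t$, $x_0=\eta$, and let $T_t\eta:=x_t$ be the corresponding strongly continuous semigroup on $\rM_2$. For $v\in\R^d$ put $Jv:=(v,0)\in\rM_2$. The solution $x$ starting at $Jv$ is $\Phi(t)v$, where $\Phi$ is the fundamental matrix and $\Phi(t)=0$ for $t<0$. Define
$$
y_k(t):=L_kx_t,\quad K_k(t):=L_k\Phi_t,\quad \hat\mu_k(z):=\int\ee^{zs}\mu_k(\dd s),\quad \Delta(z):=zI-\hat\mu_0(z).
$$
The function $K_k$ is locally bounded and right-continuous, with Laplace transform $\hat\mu_k\Delta^{-1}$.

We call a subspace $G\subseteq\R^d$ {\em admissible} if $K_k(t)G\subseteq G$ for all $t\ge0$ and $k\ge1$. Equivalently, $\hat\mu_k(z)\Delta(z)^{-1}G\subseteq G$ for all large real $z$ and $k\ge1$. The sum $G_*$ of the ranges of $L_1,\dots,L_m$ is admissible. Let $G(\eta)\subseteq G_*$ be the smallest admissible subspace which contains $y_1(t),\dots,y_m(t)$ for almost all $t>0$. Then $G(\eta)=\{0\}$ exactly when $X$ is deterministic. For a subspace $G$, let $U_G$ be the closed span of $\{T_tJv:t\ge0,\,v\in G\}$ and put
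\begin{align*}
\beta_G(\eta)&:=\lim_{t\to\infty}\frac1t\log\dist(T_t\eta,U_G),\\
Z(G)&:=\{z\in\CC:\ w\Delta(z)=0\text{ and }wG=\{0\}\text{ for some complex row vector }w\neq0\}.
\end{align*}
By Lemma \ref{beta}, the limit exists and is either $-\infty$ or the real part of a point of $Z(G)$.

\begin{theorem}\label{main}
For arbitrary $d$, $m$ and $\mu_0,\dots,\mu_m$ the following hold.
\begin{itemize}
\item[(i)] For each $\eta\in\rM_2$ there is a deterministic $\lambda(\eta)\in[-\infty,\infty)$ such that
$$
\lim_{t\to\infty}\frac1t\log\|X_t\|=\lim_{t\to\infty}\frac1t\log\Norm{X_t}=\lambda(\eta)\qquad\text{a.s.}
$$
\item[(ii)] $\lambda(\eta)=-\infty$ if and only if, almost surely, $X(t)=0$ for all $t\ge d-1$.
\item[(iii)] The function $v\mapsto\lambda(Jv)$ takes at most $d$ values on $\R^d\setminus\{0\}$. With $\Lambda(G):=\max_{v\in G}\lambda(Jv)$, we have
\begin{equation}\label{formula}
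\lambda(\eta)=\max\big\{\Lambda(G(\eta)),\,\beta_{G(\eta)}(\eta)\big\}.
\end{equation}
The number $\Lambda:=\Lambda(\R^d)$ is finite and is the maximum of $\lambda$ on $\rM_2$.
\item[(iv)] If $\lambda$ is constant on $\rC\setminus\{0\}$, then the constant is $\Lambda$. This happens if and only if the following three conditions hold.
\begin{itemize}
\item[(a)] $\Lambda(G)=\Lambda$ for every admissible $G$ with $\{0\}\neq G\subseteq G_*$.
\item[(b)] If $f\in\rL^2([-1,\infty),\R^d)$ vanishes on $[0,\infty)$ and $L_0f_t=\dots=L_mf_t=0$ for almost all $t>0$, then $f=0$.
\item[(c)] $\re z=\Lambda$ whenever $\Delta(z),\hat\mu_1(z),\dots,\hat\mu_m(z)$ have a common non-zero null vector.
\end{itemize}
\end{itemize}
\end{theorem}

Condition (a) often follows from linear algebra, and for scalar equations it always holds.

\begin{corollary}\label{irred}
Assume that $\{0\}$ and $G_*$ are the only admissible subspaces of $G_*$ and that $Z(G_*)=\emptyset$. Then (a) holds, and every non-deterministic solution has growth rate $\Lambda$.
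\end{corollary}

\begin{corollary}\label{scalar}
Let $d=1$. Every non-deterministic solution has growth rate $\Lambda\in\R$. Moreover, $\lambda(\eta)=\Lambda$ for all $\eta\in\rC\setminus\{0\}$ if and only if $-1\in\bigcup_{k=0}^m\supp\mu_k$ and every common zero of $\Delta,\hat\mu_1,\dots,\hat\mu_m$ has real part $\Lambda$.
\end{corollary}

The theorem of \cite{S13} is the case $\mu_0=0$, $\mu_1=\delta_{-1}$, in which $\hat\mu_1(z)=\ee^{-z}$ has no zeros. Further examples are given in Section \ref{final}. We do not compute the numbers $\Lambda(G)$.

In general, \eqref{sde} does not generate a continuous flow \cite{M86}. In Section \ref{exist} we therefore lift each solution to an orbit of a cocycle of bounded operators on a sequence space. A zero-one law then shows that the sets $\{\lambda\le c\}$ are closed, deterministic, invariant subspaces. Section \ref{subspaces} relates these to admissible subspaces and proves \eqref{formula}. Section \ref{finite} deals with solutions which decay faster than every exponential.

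We use four results from the literature. The first is contained in the multiplicative ergodic theorem of \cite[Theorem 1.3]{B16}.

\begin{proposition}\label{met}
Let $\theta$ be an ergodic measure preserving map of a probability space. Let $\cA$ be a uniformly measurable random bounded operator on a separable Hilbert space $\cH$ with $\E\log^+\|\cA\|<\infty$. Assume that each $\cA^{(n)}(\omega):=\cA(\theta^{n-1}\omega)\cdots\cA(\omega)$ is the sum of an operator of finite rank and one of norm at most $\rho^n$, and let $c>\log\rho$. Then, almost surely,
$$
F(\omega):=\Big\{w\in\cH:\ \limsup_{n\to\infty}\frac1n\log\|\cA^{(n)}(\omega)w\|_\cH\le c\Big\}
$$
is a closed subspace, and the upper limit is a limit for all $w\notin F(\omega)$. The subspace $F(\omega)$ depends measurably on $\omega$.
\end{proposition}

The other three are classical. For a compactly supported distribution $f$ on $\R$, write $\tp f:=\max\supp f$, with $\tp0=-\infty$.
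\begin{itemize}
\item {\em Henry's theorem} \cite{H70} (see also \cite{VL86}): a solution of $\dot x(t)=L_0x_t$ which decays faster than every exponential vanishes for all large $t$.
\item {\em The Krein--Rutman theorem} \cite[Theorem 19.2]{D85}: if a compact operator on a real Banach space preserves a closed generating cone and has spectral radius $r>0$, then it has an eigenvector in the cone with eigenvalue $r$.
\item {\em Titchmarsh's theorem} \cite[Theorem 4.3.3]{Ho83}: $\tp(f*g)=\tp f+\tp g$ for compactly supported scalar distributions $f,g$.
\end{itemize}

Lyapunov spectra have been constructed in \cite{MS96} for regular equations, and in \cite{GRS22}, on spaces of controlled paths, for singular equations with one discrete delay. Such theorems provide a random flag of subspaces. By themselves they neither locate a given deterministic initial condition in that flag nor show that the exponents are finite. Bounds for particular equations are proved in \cite{MS97}, and \cite{BS26} obtains a finite deterministic rate for the fundamental solution of a positivity preserving scalar equation. For parabolic problems, analogues of the result of \cite{S13} have been derived from unique ergodicity of the projected process \cite{HR23,PR26}.

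The model for our deterministic subspaces is the theorem of Furstenberg and Kifer \cite{FK83} and Hennion \cite{He84} on products of invertible random matrices. Part (ii) extends Henry's theorem to stochastic equations, and the use of determinants to bound the extinction time comes from the deterministic theory \cite{H70,VL86}. We also borrow the usual pattern of Gaussian zero-one laws \cite{Bo98}, the link between sample stability and small moments \cite{A84}, and the use of renewal equations for second moments \cite{AMR09}.

\section{Existence of a deterministic growth rate}\label{exist}

Let $\Omega$ be Wiener space with its augmented filtration $(\cF_t)$, and let $\theta\omega:=\omega(1+\cdot)-\omega(1)$. We write $X^\eta$ when the initial condition needs to be displayed. The letter $C$ denotes constants which may change from line to line, and sums over $k$ run from $1$ to $m$ unless indicated otherwise.

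For $f\in\rL^2(-1,t)$, Minkowski's inequality shows that $s\mapsto L_kf_s$ is defined almost everywhere and has $\rL^2(0,t)$-norm at most $C\|f\|_{\rL^2(-1,t)}$. The usual Picard iteration therefore gives a unique solution for each $\eta\in\rM_2$. It is linear in $\eta$, the process $X_t$ is strong Markov with continuous paths in $\rM_2$, and
\begin{equation}\label{moments}
\E\sup_{s\le t}\Norm{X_s}^p\le C_{p,t}\Norm{\eta}^p,\qquad p\ge2 .
\end{equation}
Put $Y_k(t):=L_kX_t$. Variation of constants and the stochastic Fubini theorem give
\begin{align}
X_t&=T_t\eta+\sum_k\int_0^tT_{t-s}JY_k(s)\,\dd W_k(s),\label{voc}\\
Y_j(t)&=y_j(t)+\sum_k\int_0^tK_j(t-s)Y_k(s)\,\dd W_k(s)\quad\text{for almost all }t.\label{volterra}
\end{align}
Iterating, we obtain the Wiener chaos expansion $X_t=T_t\eta+\sum_{n\ge1}X_t^{(n)}$, where
\begin{multline}\label{chaos}
X_t^{(n)}=\sum_{k_1,\dots,k_n}\int_{0<s_1<\dots<s_n<t}T_{t-s_n}JK_{k_n}(s_n-s_{n-1})\cdots\\
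\cdots K_{k_2}(s_2-s_1)\,y_{k_1}(s_1)\,\dd W_{k_1}(s_1)\cdots\dd W_{k_n}(s_n).
\end{multline}
Indeed, the kernels are locally bounded, so
\begin{equation}\label{factorial}
\E\Norm{X_t^{(n)}}^2\le\frac{C_t^n}{(n-1)!}\Norm{\eta}^2,
\end{equation}
and the remainder of the iteration satisfies a bound of the same form.

Let $B$ be a bounded linear map from $\rM_2$ to $\rL^2(\Omega,\cH)$, where $\cH$ is a separable Hilbert space. Choose a jointly measurable version $B(\eta,\omega)$. For a square integrable $\cF_n$-measurable $\rM_2$-valued random variable $\xi$, define
$$
(B^{[n]}\xi)(\omega):=B(\xi(\omega),\theta^n\omega).
$$
Since $\theta^n\omega$ is independent of $\cF_n$, the following statements hold almost surely: $B^{[n]}\xi$ does not depend on the version, $B^{[n]}$ is additive and commutes with multiplication by $\cF_n$-measurable scalars, and
\begin{equation}\label{subst}
\E\big(\|B^{[n]}\xi\|_\cH^2\,\big|\,\cF_n\big)\le\|B\|^2\Norm{\xi}^2 .
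\end{equation}
For $A\eta:=X_1^\eta$ we have $X_{n+1}=A^{[n]}X_n$.

\begin{lemma}\label{compact}
For each $\varepsilon>0$ there is an orthogonal projection $\pi$ of finite rank on $\rM_2$ such that $\pi^\perp:=I-\pi$ satisfies $\E\Norm{\pi^\perp X_1^\eta}^2\le\varepsilon^2\Norm{\eta}^2$ for all $\eta$. In particular, $T_1$ is compact.
\end{lemma}

\begin{proof}
Let $\pi$ keep the $\R^d$-component and replace the $\rL^2$-component by its averages over $N$ intervals of equal length. If $S$ is one of the corresponding subintervals of $[0,1]$, its contribution to $\E\Norm{\pi^\perp X_1}^2$ is
$$
\frac N2\int_S\int_S\E|X(t)-X(s)|^2\,\dd s\,\dd t\le\frac CN\sum_{k=0}^m\int_S\E|L_kX_u|^2\,\dd u .
$$
By \eqref{moments}, the sum over $S$ is at most $CN^{-1}\Norm{\eta}^2$. The last assertion follows from $T_1\eta=\E X_1$.
\end{proof}

\begin{lemma}\label{lift}
For each $c\in\R$ there are a separable Hilbert space $\cH$ and a bounded linear map $\Psi_c:\rM_2\to\rL^2(\Omega,\cH)$ such that, for every $\eta$,
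\begin{equation}\label{event}
\Big\{\limsup_{n\to\infty}\frac1n\log\Norm{X_n}\le c\Big\}=\{\Psi_c\eta=0\}\qquad\text{a.s.}
\end{equation}
Outside this event, the upper limit is almost surely a limit.
\end{lemma}

\begin{proof}
Let $\rho:=\ee^{c-1}$ and choose $\pi$ as in Lemma \ref{compact} with $\varepsilon=\rho/2$. Let $\cH$ be the space of sequences $w=(w_j)_{j\ge0}$ in $\rM_2$ with
$$
\|w\|_\cH^2:=\sum_{j\ge0}\rho^{-2j}\Norm{w_j}^2<\infty .
$$
The left shift $\mathsf S$ on $\cH$ has norm $\rho$. Define a random sequence $\Xi\eta$ by
$$
(\Xi\eta)_0:=\eta,\qquad(\Xi\eta)_{j+1}:=A^{[j]}\pi^\perp(\Xi\eta)_j .
$$
By \eqref{subst} and induction, $\E\Norm{\pi^\perp(\Xi\eta)_j}^2\le(\rho/2)^{2j}\Norm{\eta}^2$. Hence $\Xi$ is a bounded linear map from $\rM_2$ to $\rL^2(\Omega,\cH)$. The recursion shows that $\mathsf S\Xi\eta=\Xi^{[1]}A\pi^\perp\eta$.

Let $u_1,\dots,u_N$ be an orthonormal basis of the range of $\pi$ and define
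$$
\cA(\omega)w:=\mathsf Sw+\sum_{i=1}^N\langle w_0,u_i\rangle\,(\Xi^{[1]}Au_i)(\omega).
$$
This operator differs from $\mathsf S$ by a finite rank term built from $N$ square integrable random vectors, so Proposition \ref{met} applies. For each $\eta$ we have, almost surely,
$$
\cA\,\Xi\eta=\Xi^{[1]}A\pi^\perp\eta+\Xi^{[1]}A\pi\eta=\Xi^{[1]}X_1 .
$$
Substituting $(X_n,\theta^n\omega)$ for $(\eta,\omega)$ and using induction, we get $\cA^{(n)}\Xi\eta=\Xi^{[n]}X_n$. The zeroth entry of this sequence is $X_n$. Together with \eqref{subst}, Chebyshev's inequality and the Borel--Cantelli lemma, this shows that almost surely
$$
\Norm{X_n}\le\|\cA^{(n)}\Xi\eta\|_\cH\le n\Norm{X_n}\qquad\text{for all large }n .
$$
Let $\Pi(\omega)$ be the orthogonal projection onto $F(\omega)^\perp$. Then $\Psi_c\eta:=\Pi\,\Xi\eta$ has the required properties.
\end{proof}

\begin{lemma}\label{zeroone}
The event \eqref{event} has probability zero or one.
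\end{lemma}

\begin{proof}
Call the event $\Gamma$. Choose an orthonormal basis $(e_i)$ of $\rL^2([0,\infty),\R^m)$ such that each $e_i$ is supported in some interval $[n-1,n]$. The variables $g_i:=\int e_i\cdot\dd W$ are independent, standard normal and generate $\cF_\infty$. Let $\cG_i:=\sigma(g_l:l\neq i)$.

Fix $i$, and fix $n$ such that $g_i$ is $\cF_n$-measurable. With the normalized Hermite polynomials $h_j$, we can write
$$
X_n=\sum_{j\ge0}h_j(g_i)\,\xi_j ,
$$
where $\xi_j$ is measurable with respect to both $\cF_n$ and $\cG_i$. The $j$-th summand is the orthogonal projection of $X_n$ onto a subspace of the sum of the chaoses of order at least $j$. Hence \eqref{factorial} implies $\E\Norm{\xi_j}^2\le C4^{-j}$.

The variables $\zeta_j:=\Psi_c^{[n]}\xi_j$ are $\cG_i$-measurable, and $\sum_j2^j\|\zeta_j\|_\cH^2<\infty$ almost surely by \eqref{subst}. By Mehler's formula, $\sum_j2^{-j}|h_j(z)|^2$ is locally bounded on $\CC$. Therefore
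$$
f(z):=\sum_{j\ge0}h_j(z)\zeta_j
$$
is almost surely an entire function with values in the complexification of $\cH$. It is independent of $g_i$, and $f(g_i)=\Psi_c^{[n]}X_n$.

Lemma \ref{lift}, applied from time $n$ on, gives $\Gamma=\{f(g_i)=0\}$ almost surely. A non-zero entire function has only countably many zeros, so $\Gamma=\{f\equiv0\}\in\cG_i$ up to a null set. This holds for every $i$. Integrating out $g_1,\dots,g_l$ one after another, we see that $\Gamma\in\sigma(g_i:i>l)$ up to a null set, for every $l$. Kolmogorov's zero-one law completes the proof.
\end{proof}

A closed linear subspace $V\subseteq\rM_2$ will be called {\em invariant} if $X_t^\eta\in V$ almost surely for all $\eta\in V$ and $t\ge0$.

\begin{proposition}\label{rate}
Part (i) of Theorem \ref{main} holds. For each $c\in[-\infty,\infty)$, the set $V_c:=\{\eta\in\rM_2:\lambda(\eta)\le c\}$ is an invariant subspace.
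\end{proposition}

\begin{proof}
Apply Lemmas \ref{lift} and \ref{zeroone} for all rational $c$. They show that $n^{-1}\log\Norm{X_n}$ converges almost surely to a constant $\lambda(\eta)$. Since $\E\Norm{X_n}^2\le\|A\|^{2n}\Norm{\eta}^2$, we have $\lambda(\eta)<\infty$.

By \eqref{moments}, the Markov property and the Borel--Cantelli lemma, almost surely $\sup_{n\le t\le n+1}\Norm{X_t}\le n\Norm{X_n}$ for large $n$. For a lower bound, let $a<\lambda(\eta)$ and $\tau_n:=\inf\{t\ge n:\Norm{X_t}\le\ee^{an}\}$. The strong Markov property gives
$$
\P\{\tau_n\le n+1,\ \Norm{X_{n+1}}>n\ee^{an}\}\le Cn^{-2}.
$$
Since $\Norm{X_{n+1}}>n\ee^{an}$ for large $n$, it follows that $\tau_n>n+1$ for large $n$. Thus $t^{-1}\log\Norm{X_t}\to\lambda(\eta)$. The same is true for the sup-norm, because $2^{-1/2}\Norm{X_t}\le\|X_t\|\le\sup_{t-1\le s\le t}\Norm{X_s}$ for $t\ge1$.

For real $c$ we have $V_c=\ker\Psi_c$, and $V_{-\infty}$ is the intersection of these spaces. Hence each $V_c$ is a closed subspace. It is invariant because $\lambda(X_t)=\lambda(\eta)$ almost surely, by the Markov property.
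\end{proof}

Since the $V_c$ are nested linear spaces, $v\mapsto\lambda(Jv)$ takes at most $d$ values on $\R^d\setminus\{0\}$. In particular, $\Lambda(G)$ is well defined.

\section{Dependence on the initial condition}\label{subspaces}

For an invariant subspace $V$, put $G_V:=\{v\in\R^d:Jv\in V\}$.

\begin{lemma}\label{inv}
Let $V$ be invariant. Then $T_tV\subseteq V$ and $G_V$ is admissible. If $\eta\in V$, then $G(\eta)\subseteq G_V$, and $Y_k(s)\in G_V$ for almost all $(s,\omega)$ and all $k\ge1$.
\end{lemma}

\begin{proof}
Let $Q$ be the orthogonal projection onto $V^\perp$ and let $\eta\in V$. By \eqref{voc},
$$
0=\E\Norm{QX_t}^2=\Norm{QT_t\eta}^2+\sum_k\int_0^t\E\Norm{QT_{t-s}JY_k(s)}^2\,\dd s .
$$
Hence $T_t\eta\in V$. Moreover, for almost all $(s,\omega)$ we have $QT_{t-s}JY_k(s)=0$ for all rational $t>s$. Letting $t\downarrow s$ gives $Y_k(s)\in G_V$, and taking expectations gives $y_k(s)\in G_V$ for almost all $s$. For $\eta=Jv$ with $v\in G_V$, this says that $K_k(s)v\in G_V$ for almost all $s$, and hence for all $s$ by right-continuity. So $G_V$ is admissible, and $G(\eta)\subseteq G_V$ follows.
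\end{proof}

\begin{lemma}\label{full}
$U_{\R^d}=\rM_2$.
\end{lemma}

\begin{proof}
If $(a,\phi)\in\rM_2$ is orthogonal to $U_{\R^d}$, then
$$
a^{\mathsf T}\Phi(t)+\int_0^t\phi(-u)^{\mathsf T}\Phi(t-u)\,\dd u=0,\qquad0\le t\le1 .
$$
Setting $t=0$ gives $a=0$. On $[0,1]$ the function $\Phi$ is Lipschitz, and $\Phi(0)=I$. Differentiating, we get $|\phi(-t)|\le C\int_0^t|\phi(-u)|\,\dd u$ for almost all $t$. Gronwall's lemma implies $\phi=0$.
\end{proof}

\begin{lemma}\label{beta}
The limit $\beta_G(\eta)$ exists. It equals $-\infty$ or $\re z$ for some $z\in Z(G)$.
\end{lemma}

\begin{proof}
Since $T_tU_G\subseteq U_G$, we obtain a semigroup $\bar T_t$ on the complexification of $\rM_2/U_G$, and $\bar T_1$ is compact. For $c\in\R$, consider the Riesz projection for the eigenvalues of $\bar T_1$ of modulus larger than $\ee^c$. It splits the space into two parts which are preserved by $\bar T_t$. One part is finite dimensional, and there $\bar T_t=\ee^{tB}$, where all eigenvalues of $B$ have real part larger than $c$. On the other part, the growth rate is at most $c$.

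If the class of $\eta$ lies in the second part for every $c$, then $\beta_G(\eta)=-\infty$. Otherwise the limit exists and equals $\re z$ for an eigenvalue $z$ of some such $B$. A left eigenvector then gives a continuous complex linear functional $\ell\neq0$ on $\rM_2$ which vanishes on $U_G$ and satisfies $\ell T_t=\ee^{zt}\ell$. The row vector $w:=\ell J$ annihilates $G$, and $w\neq0$ by Lemma \ref{full}.

For $u\in\CC^d$, the function $f(t):=\ee^{zt}u$ solves $\dot f(t)=L_0f_t+\ee^{zt}\Delta(z)u$. Hence
$$
\ee^{zt}f_0=T_tf_0+\int_0^t\ee^{zs}T_{t-s}J\Delta(z)u\,\dd s .
$$
Applying $\ell$ gives $t\ee^{zt}w\Delta(z)u=0$. Therefore $z\in Z(G)$.
\end{proof}

\begin{lemma}\label{baire}
Let $-\infty\le c_0<c<\infty$. There is an integer $N\ge1$ such that
$$
\E\Norm{X_N^\xi}^{1/N}\le\ee^c\Norm{\xi}^{1/N}\qquad\text{for all }\xi\in V_{c_0}.
$$
\end{lemma}

\begin{proof}
Fix $c_1\in(c_0,c)$ and $\delta>0$. The sets
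$$
\big\{\xi\in V_{c_0}:\ \P\{\Norm{X_n^\xi}>j\ee^{c_1n}\}\le\delta\text{ for all }n\ge1\big\},\qquad j=1,2,\dots,
$$
are closed and cover $V_{c_0}$. By Baire's theorem, one of them contains a ball of $V_{c_0}$. By linearity there is a constant $C_\delta$ such that $\P\{\Norm{X_n^\xi}>C_\delta\ee^{c_1n}\}\le2\delta$ for all $n$ and all unit vectors $\xi\in V_{c_0}$. For such $\xi$, Jensen's inequality gives $\E\Norm{X_n^\xi}^{2/n}\le\|A\|^2$. Hence, by the Cauchy--Schwarz inequality,
$$
\E\Norm{X_n^\xi}^{1/n}\le C_\delta^{1/n}\ee^{c_1}+\sqrt{2\delta}\,\|A\| .
$$
Now choose $\delta$ small and then $n=N$ large.
\end{proof}

\begin{proposition}\label{max}
If $G$ is admissible and contains $G(\eta)$, then
$$
\lambda(\eta)\le\max\{\Lambda(G),\beta_G(\eta)\}.
$$
Equality holds for $G=G(\eta)$.
\end{proposition}

\begin{proof}
Let $Q$ be the orthogonal projection onto $U_G^\perp$. All integrands in \eqref{chaos} take values in $U_G$, so $QX_t=QT_t\eta$. This implies $\lambda(\eta)\ge\beta_G(\eta)$. Lemma \ref{inv}, applied to $V_{\lambda(\eta)}$, gives $\lambda(\eta)\ge\Lambda(G(\eta))$. It remains to prove the upper bound.

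By Lemma \ref{inv}, $U_G\subseteq V_{\Lambda(G)}$. Let $c>\max\{\Lambda(G),\beta_G(\eta)\}$ and take $N$ from Lemma \ref{baire} with $c_0=\Lambda(G)$. Write
$$
X_{nN}=(I-Q)X_{nN}+QT_{nN}\eta .
$$
The first summand lies in $U_G$ and has norm at most $\Norm{X_{nN}}$. The second has norm at most $C\ee^{cnN}$. By linearity, the Markov property and subadditivity of $s\mapsto s^{1/N}$, the numbers $u_n:=\E\Norm{X_{nN}}^{1/N}$ satisfy
$$
u_{n+1}\le\ee^cu_n+C\ee^{cn}.
$$
Thus $u_n\le C(n+1)\ee^{cn}$, and Markov's inequality gives $\lambda(\eta)\le c$.
\end{proof}

\section{Finiteness of the growth rate}\label{finite}

In this section $V:=V_{-\infty}$ and $G:=G_V$. We may assume that $V\neq\{0\}$. We first pass from almost sure decay to decay in mean square. After that, all arguments are deterministic.

\begin{lemma}\label{meansquare}
For $\xi\in V$ we have $t^{-1}\log\E\Norm{X_t^\xi}^2\to-\infty$.
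\end{lemma}

\begin{proof}
On the Banach space of bounded quadratic forms on $V$, define the semigroup $(\cP_tq)(\xi):=\E q(X_t^\xi)$. It preserves the cone of non-negative forms. By \eqref{moments}, it suffices to show that the spectral radius $r$ of $\cP_1$ is zero. Suppose that $r>0$.

\medskip\noindent{\bf Step 1:} We construct a martingale. Extend forms to $\rM_2$ by composing them with the orthogonal projection onto $V$. With $\pi$ as in Lemma \ref{compact},
$$
|\E q(X_1^\xi)-\E q(\pi X_1^\xi)|\le2\varepsilon\|A\|\,\|q\|\,\Norm{\xi}^2 .
$$
Hence $\cP_1$ is a norm limit of operators of finite rank. The Krein--Rutman theorem provides a non-negative form $q_0\neq0$ with $\cP_1q_0=rq_0$. For each $\xi$, the function $s\mapsto r^{-s}\cP_sq_0(\xi)$ is continuous and has period one. Therefore
$$
q(\xi):=\int_0^1r^{-s}\cP_sq_0(\xi)\,\dd s
$$
is a non-zero, non-negative bounded form with $\cP_tq=r^tq$ for all $t\ge0$. For each initial condition $\xi\in V$, the process $M(t):=r^{-t}q(X_t)$ is thus a continuous martingale.

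\medskip\noindent{\bf Step 2:} We show that there are $\delta,C_1>0$ such that
\begin{equation}\label{fourth}
\E M(\delta)^2\le C_1M(0)^2\qquad\text{for all }\xi\in V .
\end{equation}
The space $V':=\{\xi\in V:q(\xi)=0\}$ is invariant, so $G':=G_{V'}\subseteq G$ is admissible. Let $\bar v$ be the orthogonal projection of $v\in\R^d$ onto $(G')^\perp$. The forms $v\mapsto q(T_uJv)$ on $G$ depend continuously on $u$ and vanish on $G'$. For $u=0$, the null space is exactly $G'$. Since $G$ is finite dimensional, there is $\delta\in(0,1]$ such that
\begin{equation}\label{equiv}
C^{-1}|\bar v|^2\le q(T_uJv)\le C|\bar v|^2,\qquad v\in G,\ 0\le u\le\delta .
\end{equation}
The $Y_k$ take values in $G$ by Lemma \ref{inv}, and \eqref{voc} gives
\begin{equation}\label{iso}
r^\delta q(\xi)=q(T_\delta\xi)+\sum_k\int_0^\delta\E q(T_{\delta-s}JY_k(s))\,\dd s .
\end{equation}
Let $H(t):=\sum_k\int_0^t|\bar Y_k(s)|^2\,\dd s$. By Jensen's inequality, \eqref{equiv} and \eqref{iso},
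$$
\sum_k\int_0^\delta|\bar y_k(s)|^2\,\dd s\le\E H(\delta)\le Cq(\xi).
$$
Because $G'$ is admissible, $|\overline{K_j(u)v}|\le C|\bar v|$ for $u\le\delta$. Projecting \eqref{volterra} onto $(G')^\perp$ and using the Cauchy--Schwarz and Burkholder inequalities, we obtain
$$
\E H(t)^2\le Cq(\xi)^2+C\int_0^t\E H(u)^2\,\dd u,\qquad t\le\delta .
$$
The left side is finite by \eqref{moments}, so Gronwall's lemma gives $\E H(\delta)^2\le Cq(\xi)^2$. Now apply Burkholder's inequality to \eqref{voc} in the Hilbert seminorm $\sqrt q$. With \eqref{equiv} and \eqref{iso}, this yields
$$
\E q(X_\delta)^2\le Cq(T_\delta\xi)^2+C\,\E H(\delta)^2\le Cq(\xi)^2 ,
$$
which proves \eqref{fourth}.

\medskip\noindent{\bf Step 3:} Let $\xi\in V$ satisfy $q(\xi)>0$, and let $\tau_n$ be the first time at which $M$ hits $2^{-n}M(0)$. By optional stopping and \eqref{fourth},
$$
M(0)=\E M(\tau_1\wedge\delta)\le\tfrac12M(0)+\big(C_1\P\{\tau_1>\delta\}\big)^{1/2}M(0).
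$$
Hence $\P\{\tau_1>\delta\}\ge p:=1/(4C_1)$, and $p$ does not depend on $\xi$. By the strong Markov property,
$$
\P\{\tau_{n+1}-\tau_n>\delta\,|\,\cF_{\tau_n}\}\ge p\qquad\text{on }\{\tau_n<\infty\}.
$$
The strong law of large numbers for bounded martingale differences implies $\liminf_n\tau_n/n\ge p\delta$ almost surely. Therefore
$$
\liminf_{t\to\infty}\frac1t\log M(t)\ge-\frac{\log2}{p\delta}\qquad\text{a.s.}
$$
Since $q$ is bounded, $\lambda(\xi)>-\infty$. This contradicts $\xi\in V$.
\end{proof}

From now on, solutions are extended by zero to $(-\infty,-1)$. Put $\psi_\xi(t):=\E|X^\xi(t)|^2$, and $\psi_v:=\psi_{Jv}$ for $v\in\R^d$. If we compute second moments of the $\R^d$-component in \eqref{chaos} and integrate over $s_1$ last, we find
\begin{equation}\label{renewal}
\psi_\xi(t)=|x(t)|^2+\sum_k\int_0^\infty\psi_{y_k(s)}(t-s)\,\dd s ,
\end{equation}
where $x$ and $y_k$ belong to the initial condition $\xi$.

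\begin{lemma}\label{extinct}
For $\xi\in V$, the functions $x$ and $\psi_\xi$ have compact support.
\end{lemma}

\begin{proof}
By Lemma \ref{meansquare}, $x=\E X$ decays faster than every exponential. By Henry's theorem, applied from time one on, $x$ has compact support, and hence so do the $y_k$. Taking $\xi=Jv$, we see that $\Phi|_G$ and $K_k|_G$ have compact support as well. The $y_k$ take values in the admissible space $G$, so each term \eqref{chaos} vanishes for large $t$. It remains to show that only finitely many terms are non-zero. We may assume that $G\neq\{0\}$.

For $z\in\R$, define a positive linear map on the quadratic forms on $G$ by
$$
(\cK_zq)(v):=\sum_k\int_0^\infty\ee^{zt}q(K_k(t)v)\,\dd t .
$$
The form $q_z(v):=\int\ee^{zt}\psi_v(t)\,\dd t$ is finite by Lemma \ref{meansquare} and is positive definite. By \eqref{renewal}, $\cK_zq_z\le q_z$. Hence, for each $z$, the numbers
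$$
a_n(z):=\tr\cK_z^n(|\cdot|^2)=\sum_{k_1,\dots,k_n}\int_{(0,\infty)^n}\ee^{z(t_1+\dots+t_n)}\big\|K_{k_n}(t_n)\cdots K_{k_1}(t_1)|_G\big\|_{\rm HS}^2\,\dd t
$$
are bounded in $n$. By the Cauchy--Schwarz inequality,
$$
a_n(0)^2\le a_n(z)a_n(-z)\le C_z\Big(\sum_k\int_0^\infty\ee^{-zt}\big\|K_k(t)|_G\big\|^2\,\dd t\Big)^n .
$$
Letting $z\to\infty$ shows that $a_n(0)^{1/n}\to0$. Every form lies between two multiples of $|\cdot|^2$, so $\cK_0$ has spectral radius zero. It acts on a finite dimensional space and is therefore nilpotent. Thus $a_n(0)=0$ for some $n$, and all terms \eqref{chaos} of order larger than $n$ vanish.
\end{proof}

\begin{proposition}\label{henry}
If $\eta\in V$, then almost surely $X(t)=0$ for all $t\ge d-1$.
\end{proposition}

\begin{proof}
Let $\kappa(\xi):=\tp\psi_\xi$ for $\xi\in V$, and $\kappa(v):=\kappa(Jv)$ for $v\in G$. We have to show that $\kappa(\eta)\le d-1$, and we may assume that $\kappa(\eta)>0$. The sets $\{v\in G:\kappa(v)<a\}$ are linear subspaces, so $\kappa$ takes finitely many values on $G$. Integrating \eqref{renewal} over $(a,\infty)$ shows that
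\begin{equation}\label{recursion}
\kappa(\xi)=\max\Big\{\tp x,\ \max_{k\ge1}\operatorname*{ess\,sup}_{s>0}\big(s+\kappa(y_k(s))\big)\Big\}.
\end{equation}

\medskip\noindent{\bf Step 1:} We construct non-zero $\xi_0=\eta,\xi_1,\dots,\xi_n\in V$ and row vectors $\ell_0,\dots,\ell_n$. Given $\xi_i$, denote the corresponding functions by $x^i$ and $y_k^i$. If $\tp x^i=\kappa(\xi_i)$, put $n:=i$ and choose $\ell_n$ with
\begin{equation}\label{last}
\tp(\ell_nx^n)=\kappa(\xi_n).
\end{equation}
Otherwise, \eqref{recursion} provides $k_i\ge1$ and $v\in G\setminus\{0\}$ such that the set of $s>0$ with $\kappa(y^i_{k_i}(s))=\kappa(v)$ has positive measure and essential supremum $b:=\kappa(\xi_i)-\kappa(v)>0$. Put $\xi_{i+1}:=Jv$ and $G_i:=\{u\in G:\kappa(u)<\kappa(v)\}$. By \eqref{recursion}, $y^i_{k_i}(s)\in G_i$ for almost all $s>b$, and $b$ is the smallest number with this property. Hence we can choose $\ell_i$ such that
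\begin{equation}\label{diag}
\ell_iG_i=\{0\},\qquad\tp(\ell_iy^i_{k_i})=\kappa(\xi_i)-\kappa(\xi_{i+1})>0 .
\end{equation}
The numbers $\kappa(\xi_i)$ decrease strictly, so the construction stops. For $j>i$ and almost all $s>0$, \eqref{recursion} gives $\kappa(y^j_{k_i}(s))\le\kappa(\xi_j)-s<\kappa(\xi_{i+1})$. Therefore
\begin{equation}\label{offdiag}
\ell_iy^j_{k_i}=0\qquad\text{for }j>i .
\end{equation}

\medskip\noindent{\bf Step 2:} We work with matrices over the commutative ring of compactly supported distributions on $\R$, with convolution as multiplication. Let $\check\mu_k$ be the reflection of $\mu_k$ to $[0,1]$ and put $D:=\delta_0'I-\check\mu_0$. Let $P$ be the matrix with columns $x^0,\dots,x^n$. Let $R$ be the matrix with rows $\ell_0\check\mu_{k_0},\dots,\ell_{n-1}\check\mu_{k_{n-1}},\ell_n\delta_0$.

We have $\check\mu_k*x^j=y^j_k$ on $(0,\infty)$, and for $j\ge1$ this convolution vanishes on $(-\infty,0)$. By \eqref{offdiag}, the square matrix $R*P$ is triangular. By \eqref{last}, \eqref{diag} and Titchmarsh's theorem,
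$$
\tp\det(R*P)=\kappa(\eta).
$$
Column operations give
$$
\det\begin{pmatrix}D&D*P\\R&0\end{pmatrix}=\det\begin{pmatrix}D&0\\R&-R*P\end{pmatrix}=(-1)^{n+1}\det D*\det(R*P).
$$
The distribution $\det D$ is supported in $[0,\infty)$, and it is non-zero since its Laplace transform is $\det\Delta$. So the top of the right side is at least $\kappa(\eta)$.

Consider a non-zero term in the Leibniz expansion of the left side. Its factors from the last $n+1$ columns are supported in $(-\infty,0]$, because each $x^j$ solves the deterministic equation on $(0,\infty)$. Its $d$ factors from the first $d$ columns are supported in $[0,1]$. One of these comes from the last row and is a multiple of $\delta_0$. Hence the term is supported in $(-\infty,d-1]$. This proves $\kappa(\eta)\le d-1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Proposition \ref{rate}. One direction of (ii) is Proposition \ref{henry}, and the other is trivial.

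\medskip\noindent{\bf Step 1:} We prove (iii). The first assertion was noted after Proposition \ref{rate}, and \eqref{formula} is part of Proposition \ref{max}. Taking $G=\R^d$ in that proposition and using Lemma \ref{full}, we get $\lambda\le\Lambda$ on $\rM_2$.

The function $\det\Delta$ is entire of exponential type, and $\det\Delta(z)\sim z^d$ as $z\to+\infty$. It is therefore not of the form $\ee^{az+b}$, so it has a zero by Hadamard's factorization theorem. Hence, for some $\eta$, the mean $x(t)=\re(\ee^{zt}u)$ does not vanish for all large $t$. By (ii), $\Lambda\ge\lambda(\eta)>-\infty$.

\medskip\noindent{\bf Step 2:} Assume that $\lambda$ is constant on $\rC\setminus\{0\}$. The constant is $\Lambda$, since $\rC$ is dense in $\rM_2$ and the spaces $V_c$ are closed. Let $\xi\in\rM_2\setminus\{0\}$. For small $\varepsilon>0$, the element $\int_0^\varepsilon T_t\xi\,\dd t$ belongs to $\rC\setminus\{0\}$, and it lies in $V_{\lambda(\xi)}$ by Lemma \ref{inv}. Hence $\lambda=\Lambda$ on $\rM_2\setminus\{0\}$, which implies (a).

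A function $f\neq0$ as in (b) would be a solution of \eqref{sde} with rate $-\infty$, so (b) holds. If $u\neq0$ is a common null vector as in (c), then the real and imaginary parts of $\ee^{zt}u$ solve \eqref{sde}. The larger of their rates is $\re z$, so (c) holds.

\medskip\noindent{\bf Step 3:} Assume (a), (b) and (c), and suppose that $c:=\lambda(\eta)<\Lambda$ for some $\eta\neq0$. By \eqref{formula} and (a), $G(\xi)=\{0\}$ for every $\xi\in V_c$. Thus all solutions starting in $V_c$ are deterministic and satisfy $y_1=\dots=y_m=0$.

Suppose that the compact operator $T_1|_{V_c}$ has a non-zero complex eigenvalue. The eigenspace is finite dimensional and is preserved by all $T_t$. It therefore contains some $\xi\neq0$ with $T_t\xi=\ee^{zt}\xi$ for all $t$, and $\re z\le c$. The corresponding solution is $\ee^{zt}u$ with $u\neq0$, $\Delta(z)u=0$ and $\hat\mu_k(z)u=0$ for $k\ge1$. This contradicts (c).

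Hence $T_1|_{V_c}$ has spectral radius zero, and $c=-\infty$. By (ii), there is a smallest $t_0\ge0$ such that the solution $x$ starting at $\eta$ vanishes on $[t_0,\infty)$. The restriction of $x(t_0+\cdot)$ to $[-1,\infty)$ is non-zero and contradicts (b). This proves (iv).
\end{proof}

\begin{proof}[Proof of Corollary \ref{irred}]
By Lemma \ref{beta}, $\beta_{G_*}\equiv-\infty$. Proposition \ref{max} with $G=G_*$ then gives $\Lambda=\Lambda(G_*)$, which is (a). A non-deterministic solution has $G(\eta)=G_*$, so its rate is $\Lambda$ by \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{scalar}]
The only non-zero subspace of $\R$ is $\R$. Hence (a) holds, and the first assertion follows from \eqref{formula}. A function $f\neq0$ as in (b) has $\tp f\in(-1,0]$, and every such value is possible. By Titchmarsh's theorem, $L_kf_t=0$ for almost all $t>0$ if and only if $\tp\check\mu_k+\tp f\le0$. So (b) holds if and only if $\tp\check\mu_k=1$ for some $k\ge0$. Now apply (iv).
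\end{proof}

\begin{remark}
In each of the following cases, all $\eta\in\rC\setminus\{0\}$ have the same finite growth rate.
\begin{itemize}
\item $d=1$ and $\dd X(t)=L_0X_t\,\dd t+\sigma X(t-h)\,\dd W(t)$, where $\sigma\neq0$, $h\in[0,1]$, and either $h=1$ or $-1\in\supp\mu_0$. Here $\hat\mu_1$ has no zeros.
\item $d=1$ and $\dd X(t)=L_1X_t\,\dd W(t)$, where $-1\in\supp\mu_1$ and $\mu_1([-1,0])\neq0$. Here $\Delta(z)=z$ and $\hat\mu_1(0)\neq0$.
\item $\dd X(t)=L_0X_t\,\dd t+\sum_kB_kX(t-1)\,\dd W_k(t)$ in $\R^d$, where $L_0$ is arbitrary and the matrices $B_k$ are not all zero and have no common invariant subspace other than $\{0\}$ and $\R^d$. All $B_k$ may be singular. Here $G_*=\R^d$ and $K_k(1)=B_k$, so Corollary \ref{irred} gives (a). Conditions (b) and (c) follow from $\bigcap_k\ker B_k=\{0\}$.
\end{itemize}
Corollary \ref{irred} also applies to every scalar equation of order $d$ with non-zero noise, such as a delayed stochastic oscillator. When the equation is written as a first order system, $G_*$ is spanned by the last unit vector. The first $d-1$ rows of $\Delta(z)$ are linearly independent for all $z$, so $Z(G_*)=\emptyset$.
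\end{remark}

\begin{remark}
Conditions (a) and (c) have to refer to the values of the rates. For two uncoupled scalar equations with non-zero noise, (a) forces their two top rates to agree. For $\dd X(t)=\sigma(X(t)-X(t-1))\,\dd W(t)$ with $0<\sigma<1$, the only common zero is $z=0$, and the constants are solutions. Since $\int K_1^2=\sigma^2<1$, \eqref{chaos} shows that second moments stay bounded. Thus $\Lambda=0$, and all non-zero initial conditions have rate zero although a common zero exists.

The time $d-1$ in (ii) cannot be lowered, even without noise. If $\phi$ is smooth with support $[d-2,d-1]$, then the functions $f_i(t):=\phi^{(i-1)}(t+i-1)$ solve $\dot f_i(t)=f_{i+1}(t-1)$ for $i<d$ and $\dot f_d(t)=0$ on $[0,\infty)$. This solution vanishes from time $d-1$ on, and not earlier.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMR09} Appleby, J., Mao, X., and Riedle, M. (2009). Geometric Brownian motion with delay: mean square characterisation, {\em Proc. Amer. Math. Soc.} {\bf 137}, 339--348.

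\bibitem{A84} Arnold, L. (1984). A formula connecting sample and moment stability of linear stochastic systems, {\em SIAM J. Appl. Math.} {\bf 44}, 793--802.

\bibitem{B16} Blumenthal, A. (2016). A volume-based approach to the multiplicative ergodic theorem on Banach spaces, {\em Discrete Contin. Dyn. Syst.} {\bf 36}, 2377--2403. Numbering as in arXiv:1502.06554.

\bibitem{Bo98} Bogachev, V. (1998). {\em Gaussian Measures}, American Mathematical Society, Providence.

\bibitem{BS26} van den Bosch, M. and Stavroulakis, J. I. (2026). Persistence in probability for stochastic delay equations with multiplicative noise, arXiv:2610.21599.

\bibitem{D85} Deimling, K. (1985). {\em Nonlinear Functional Analysis}, Springer, Berlin.

\bibitem{FK83} Furstenberg, H. and Kifer, Y. (1983). Random matrix products and measures on projective spaces, {\em Israel J. Math.} {\bf 46}, 12--32.

\bibitem{GRS22} Ghani Varzaneh, M., Riedel, S., and Scheutzow, M. (2022). A dynamical theory for singular stochastic delay differential equations I: Linear equations and a multiplicative ergodic theorem on fields of Banach spaces, {\em SIAM J. Appl. Dyn. Syst.} {\bf 21}, 542--587.

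\bibitem{HR23} Hairer, M. and Rosati, T. (2023). Spectral gap for projective processes of linear SPDEs, arXiv:2307.07472.

\bibitem{He84} Hennion, H. (1984). Loi des grands nombres et perturbations pour des produits r\'eductibles de matrices al\'eatoires ind\'ependantes, {\em Z. Wahrsch. Verw. Gebiete} {\bf 67}, 265--278.

\bibitem{H70} Henry, D. (1970). Small solutions of linear autonomous functional differential equations, {\em J. Differential Equations} {\bf 8}, 494--501.

\bibitem{Ho83} H\"ormander, L. (1983). {\em The Analysis of Linear Partial Differential Operators I}, Springer, Berlin.

\bibitem{M86} Mohammed, S. (1986). Nonlinear flows of stochastic linear delay equations, {\em Stochastics} {\bf 17}, 207--213.

\bibitem{MS96} Mohammed, S. and Scheutzow, M. (1996). Lyapunov exponents of linear stochastic functional differential equations driven by semimartingales. I. The multiplicative ergodic theory, {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 32}, 69--105.

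\bibitem{MS97} Mohammed, S. and Scheutzow, M. (1997). Lyapunov exponents of linear stochastic functional differential equations. II. Examples and case studies, {\em Ann. Probab.} {\bf 25}, 1210--1240.

\bibitem{PR26} Punshon-Smith, S. and Rosati, T. (2026). Unique ergodicity of projective cocycles over the 2D stochastic Navier--Stokes equations, arXiv:2609.01697.

\bibitem{S13} Scheutzow, M. (2013). Exponential growth rate for a singular linear stochastic delay differential equation, {\em Discrete Contin. Dyn. Syst. Ser. B} {\bf 18}, 1683--1696. arXiv:1201.2599.

\bibitem{VL86} Verduyn Lunel, S. M. (1986). A sharp version of Henry's theorem on small solutions, {\em J. Differential Equations} {\bf 62}, 266--274.

\end{thebibliography}
\end{document}
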